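\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Var}{\operatorname{Var}}

\title{Robust Private Supply of a Public Good\\ to a Large Population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal sells a non-excludable public good to $N$ agents through a dominant-strategy, ex-post individually rational mechanism. About each value she knows finitely many moments, or the marginal distribution. About correlation she knows only that it inflates the variance of additive statistics by at most a factor $D$. For every $D=o(N)$ and every production cost, we determine her maxmin profit to first order and construct mechanisms that attain it. Her knowledge of the marginals enters through a single number $\sigma$, given by a concave program. At zero cost the profit is $\sigma/\sqrt{12D}$. The good can be robustly financed when its cost is below $\sigma/\sqrt D$, and not when it is above. The mechanism provides the good with a probability that increases in a $t$-statistic of the known moments. We also solve the case of independent values, where the zero-cost profit is $\sigma/\sqrt{2\pi}$ and there is no such threshold.
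\end{abstract}

\section{Introduction}

How much can the supplier of a public good count on earning from a large population that she knows little about? \citet{guth1986} study a supplier who knows the distribution of independent values. \citet{zhang2022} studies one who knows only the expected values and guards against every joint distribution consistent with them. He solves that problem for two agents, and for more agents with a high common mean. He leaves open the general case of many agents and the case in which other moments or the marginals are known. Large populations are of particular interest because free riding is most severe there.

This paper gives a first-order solution for large populations. It allows asymmetric agents, any finite list of known moments or a known marginal for each agent, and a production cost $C$. Correlation is limited by a number $D\in[1,N]$: the variance of a statistic $\sum_if_i(v_i)$ is at most $D$ times what it would be under independence. The case $D=1$ is pairwise independence, and $D=N$ is the unrestricted correlation of \citet{zhang2022}. The principal chooses among dominant-strategy incentive compatible (DSIC) and ex-post individually rational (EPIR) mechanisms.

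Our main result is that, whenever $D=o(N)$, the best profit she can guarantee is
\[
\frac{\sigma}{\sqrt D}\left[\Lambda\!\left(\frac{C\sqrt D}{\sigma}\right)+o(1)\right].
\]
The number $\sigma$, of order $\sqrt N$, summarizes what she knows about individual agents. If she knows only means $m_i\le 1/2$, with values in $[0,1]$, then $\sigma^2=\sum_im_i^2$. If she knows the marginals, then $\sigma^2$ is the total variance of the ironed virtual values. The function $\Lambda$ is explicit and does not depend on her information. It equals $1/\sqrt{12}$ at zero and vanishes exactly on $[1,\infty)$. So the free-rider problem has a sharp boundary at the cost $\sigma/\sqrt D$.

The mechanism is simple. Each report is converted into a score whose expectation is known. The total score is divided by its estimated standard deviation, and the good is provided with a probability that rises smoothly in this ratio. Known means lead to a smoothed pivot mechanism, and a known quantile leads to a referendum.

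The main work is to show that no other mechanism does better. The idea is that revenue is the rate at which the provision probability rises as the distribution of values is tilted along the virtual value. A probability can rise by at most one, so revenue is small if nature can spread the distribution widely in that direction. We split the virtual value into two parts. One part leaves the known moments unchanged, so nature can move freely along it, and it yields no revenue to first order. Movement along the other part is limited only by $D$.

The same argument solves the problem for independent values. It also shows that the principal cannot make up for unknown moments by estimating them from the reports, although the reports reveal the distribution almost perfectly.

Section \ref{s:lit} discusses earlier work, Section \ref{s:model} sets up the model, and Section \ref{s:pre} develops the tools. Sections \ref{s:cor} and \ref{s:ind} treat correlated and independent values. Section \ref{s:disc} gives examples and consequences, and Section \ref{s:conc} concludes. Appendix A constructs the worst-case distributions, and Appendix B contains the proofs.

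\section{Literature Review}\label{s:lit}

Besides \citet{zhang2022}, the closest paper is \citet{xi2021}. For i.i.d.\ values they propose comparing a sum of transformed reports with a threshold near its known mean. They show that this is asymptotically efficient and breaks even if the cost grows more slowly than $\sqrt N$, and that provision must vanish if it grows faster. The longer version of their paper also studies profit. Our mechanism is a smoothed and self-normalized form of their rule. What is new is its maxmin optimality among all DSIC and EPIR mechanisms, the optimal transformation, the exact constants, and the treatment of correlation.

The role of pivotal agents and of the order $\sqrt N$ under a known distribution is classical; see \citet{green1976}, \citet{mailath1990} and \citet{hellwig2003}. \citet{brooks2023} and \citet{kambhampati2026} study public goods under other notions of robustness.

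For private goods, \citet{carrasco2018} solve the one-buyer problem with known moments, and \citet{kocyigit2020} and \citet{che2020} study auctions with known means. \citet{carroll2017} introduces robustness to correlation under known marginals, and \citet{gravin2024} study auctions under limited independence. \citet{segal2003} shows that a seller facing many buyers can learn demand from their bids and approach the Bayesian profit. Proposition \ref{p:learn} shows that this fails for a public good.

We borrow two techniques. Averaging over directions that preserve the known moments is the device behind semiparametric efficiency bounds \citep[Chapter 25]{vaart1998}. Duality and hypercontractivity are used to construct distributions with prescribed low-order marginals by \citet{austrin2011} and \citet{odonnell2018}.

\section{Model}\label{s:model}

There are $N$ agents with private values $v_i\in[0,1]$. Providing the good costs $C\ge0$. A mechanism consists of Borel functions $q:[0,1]^N\to[0,1]$ and $t_i:[0,1]^N\to\mathbb R$, and agent $i$'s payoff is $v_iq-t_i$. It is DSIC if truthful reporting is optimal at every profile, and EPIR if truthful reporting always gives a nonnegative payoff. Revenue is $T=\sum_it_i$.

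The principal knows that the distribution of $v_i$ lies in a set $\F_i$ of one of two forms.
\begin{itemize}
\item \emph{Known moments.} $\F=\{F:\int\psi_\ell\,dF=m_\ell,\ \ell=1,\dots,L\}$ for bounded Borel functions $\psi_\ell$. We assume the moments rule out no value: for each $x\in[0,1]$, some $F\in\F$ has an atom at $x$.
\item \emph{Known marginal.} $\F=\{F\}$, where $F$ has a density bounded away from zero on $[0,1]$.
\end{itemize}
The sets $\F_i$ come from a finite list that does not depend on $N$.

For $1\le D\le N$, let $\M_D$ be the set of joint distributions whose marginals lie in the sets $\F_i$ and which satisfy
\begin{equation}\label{e:D}
\Var\Big(\sum_if_i(v_i)\Big)\le D\sum_i\Var f_i(v_i)\qquad\text{for all bounded Borel }f_1,\dots,f_N .
\end{equation}
In survey sampling this variance ratio is called the design effect. Condition \eqref{e:D} holds if each value is pairwise independent of all but $D-1$ others. It also holds if all correlations between functions of two different values are at most $(D-1)/(N-1)$. Let $\M_{\rm ind}\subset\M_1$ consist of the product distributions.

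For a set $\M$ of joint distributions, the \emph{maxmin profit} is
\[
V_N(\M)=\sup_{(q,t)\text{ DSIC, EPIR}}\ \inf_{\mu\in\M}\ \E_\mu[T-Cq].
\]
Both $C$ and $D$ may depend on $N$, and limits are taken as $N\to\infty$. We write $\xi$ for a standard normal variable and $\gamma$ for its density.

\section{Preliminary Analysis}\label{s:pre}

For a bounded nondecreasing function $h$ on $[0,1]$, put
\[
p_h(v)=\int_0^v\big(h(v)-h(x)\big)\,dx\ \ge0 .
\]
The following is standard; see \citet{myerson1981} or \citet[Proposition 1]{zhang2022}.

\begin{proposition}[Revenue Equivalence]\label{p:rev}
A provision rule $q$ is part of a DSIC and EPIR mechanism if and only if it is nondecreasing in each coordinate. The largest payments that implement it are $t_i(v)=p_{q(\cdot,v_{-i})}(v_i)$.
\end{proposition}

We use these payments throughout. In particular $t_i\ge0$.

A \emph{score} for $\F$ is a bounded nondecreasing $h$ with $\int h\,dF=0$ for every $F\in\F$. Define
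\begin{equation}\label{e:kappa}
\kappa(\F)^2=\sup_{h\text{ score}}\ \inf_{F\in\F}\int(2p_h-h^2)\,dF,\qquad \kappa_i=\kappa(\F_i),\qquad \sigma^2=\sum_i\kappa_i^2 .
\end{equation}
The objective is concave in $h$. We assume that $\sigma^2\ge\alpha N$ for a fixed $\alpha>0$. This holds, for instance, if every $\kappa_i$ is positive. The dual objects of this program are the following.

\begin{definition}
A \emph{certificate} for $\F$ is a distribution $F\in\F$ together with Borel functions $g,r$, each taking finitely many values, such that
\begin{itemize}
\item[(a)] $\int g\,dF=\int r\,dF=0$;
\item[(b)] $(1+\theta r)F\in\F$ whenever $|\theta|$ is small;
\item[(c)] $\int p_h\,dF\le\int h\,(g+r)\,dF$ for every bounded nondecreasing $h$.
\end{itemize}
\end{definition}

By (c), $g+r$ plays the role of a virtual value. By (b), its part $r$ is a direction that the principal's information does not detect.

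\begin{lemma}\label{l:dual}
$\kappa(\F)^2$ is finite and equals the infimum of $\int g^2\,dF$ over all certificates. With known moments, the supremum in \eqref{e:kappa} may be restricted to the span of the functions $\psi_\ell-m_\ell$. With a known marginal, $\kappa^2$ is the variance of the ironed virtual value.
\end{lemma}

We next solve the one-dimensional game to which the problem reduces. For $0\le c<1$, let $\nu_c$ be the density with mean zero and variance one that is proportional to $e^{-cz}$ on an interval $[a,b]$ and vanishes elsewhere. Put $\Lambda(c)=\nu_c(b)$, and put $\Lambda(c)=0$ for $c\ge1$. Explicitly, $\Lambda(0)=1/\sqrt{12}$, and for $0<c<1$,
\[
\Lambda(c)=\frac{c}{e^{2x}-1},\qquad\text{where $x>0$ solves}\quad\frac{x}{\sinh x}=\sqrt{1-c^2}.
\]
Here $x=c(b-a)/2$. The function $\Lambda$ is continuous on $[0,\infty)$.

Let $K_c$ be the distribution function on $[a,b]$ whose density is proportional to the gap between $e^{cz}$ and its chord over $[a,b]$. For $c=0$, take the density proportional to $3-z^2$ on $[-\sqrt3,\sqrt3]$, which is the Epanechnikov kernel.

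\begin{lemma}\label{l:game}
Let $0\le c<1$.
\begin{itemize}
\item[(i)] If $\E Z=0$ and $\E Z^2\le1$, then $\E[K_c'(Z)-cK_c(Z)]\ge\Lambda(c)$.
\item[(ii)] There are smooth, compactly supported densities $\nu$ with mean zero and variance one for which $\int(-\nu'-c\nu)_+\,dz$ exceeds $\Lambda(c)$ by arbitrarily little.
\end{itemize}
\end{lemma}

\section{Correlated Case}\label{s:cor}

Fix small $\varepsilon,\eta>0$. Agents with the same set $\F_i$ are given the same score and the same certificate.

\medskip\noindent\textbf{Score Mechanism.}
Choose scores $h_i$ that attain $\kappa_i^2$ in \eqref{e:kappa} to within $\varepsilon$. Let $K$ be a continuously differentiable distribution function whose derivative has compact support. Put
\[
S=\sum_ih_i(v_i),\qquad W=\eta N+\sum_ih_i(v_i)^2,\qquad Z=\frac{S}{\sqrt{DW}},\qquad q=K(Z).
\]
Payments are those of Proposition \ref{p:rev}.

\medskip\noindent\textbf{Worst-Case Joint Distributions.}
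Choose certificates $(F_i,g_i,r_i)$ with $\int g_i^2\,dF_i\le\kappa_i^2+\varepsilon$, and put $s^2=\sum_i\int g_i^2\,dF_i$. Take $\nu$ from Lemma \ref{l:game}(ii). Nature uses a parameter $\theta\in[-\delta,\delta]$, where $\delta=(D/N)^{1/4}$.
\begin{itemize}
\item[(I)] Suppose $D\to\infty$. Draw $z$ from $\nu$, and then draw the values independently from $(1+\theta r_i+\beta zg_i)F_i$, where $\beta=(1-\eta)\sqrt D/s$.
\item[(II)] Suppose $D\to D_\infty<\infty$. Put
\[
G_i=(1+\theta r_i)F_i,\qquad Y=\frac1s\sum_i\frac{g_i(v_i)}{1+\theta r_i(v_i)},\qquad w(z)=\frac{\nu(z/\sqrt{D_\infty})}{\sqrt{D_\infty}\,\gamma(z)} .
\]
Use the density $\eta+(1-\eta)w(Y)+e$ with respect to $G=\bigotimes_iG_i$. The term $e$ is a uniformly small correction, constructed in Appendix A.
\end{itemize}

\begin{theorem}\label{t:main}
If $D=o(N)$, then
\[
V_N(\M_D)=\frac{\sigma}{\sqrt D}\left[\Lambda\!\left(\frac{C\sqrt D}{\sigma}\right)+o(1)\right].
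\]
If $C\sqrt D/\sigma\to c<1$, the Score Mechanism with $K=K_c$ is DSIC and EPIR for large $N$. It guarantees any prescribed fraction less than one of this value, provided $\varepsilon$ and $\eta$ are small enough.
\end{theorem}

\begin{corollary}\label{c:thr}
Let $D=o(N)$ and $C\sqrt D/\sigma\to c$. If $c<1$, there are mechanisms that, for large $N$ and under every $\mu\in\M_D$, earn a positive profit and provide the good with probability bounded away from zero. If $c>1$, every sequence of DSIC and EPIR mechanisms that breaks even under all $\mu\in\M_D$ has $\inf_{\mu\in\M_D}\E_\mu q\to0$.
\end{corollary}

To see where the formula comes from, note that one report moves $Z$ only slightly. Agent $i$ therefore pays about $K'(Z)p_{h_i}(v_i)/\sqrt{DW}$. The sums $\sum_ip_{h_i}(v_i)$ and $W$ are concentrated, and the program \eqref{e:kappa} makes the ratio of the first to $\sqrt W$ at least about $\sigma$. All that nature still controls is the law of $Z$, which has mean zero and variance at most one, approximately. Lemma \ref{l:game}(i) finishes the calculation.

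Nature's reply is to give the statistic $\sum_ig_i(v_i)$ a truncated exponential law with the largest variance allowed. Inside the support of that law, virtual surplus exactly offsets cost. Profit is then earned only at the upper end of the support, as in the two-agent saddle points of \citet{zhang2022}. When $c\ge1$, the whole exponential law fits within the variance bound and there is no upper end.

\section{Independent Case}\label{s:ind}

Under independence nature can still choose $\theta$, but the total score is approximately normal. The worst-case distributions are the products $G$.

\begin{theorem}\label{t:ind}
\[
V_N(\M_{\rm ind})=\sigma\big[\E(\xi-C/\sigma)_++o(1)\big].
\]
If $C/\sigma\to c<\infty$, this value is approached by the Score Mechanism with $D=1$ and with $K$ a suitable smoothing of the step function at $c$. If all sets $\F_i$ coincide, the same formula holds when the values are known to be i.i.d.
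\end{theorem}

At zero cost the maxmin profit is about $\sigma/\sqrt{2\pi}$. Weakening independence to pairwise independence therefore preserves the fraction $\sqrt{\pi/6}\approx0.724$ of it, whatever is known about the marginals. For costly goods the difference is larger. At $C=2\sigma$, say, independence gives a profit of order $\sqrt N$. Under pairwise independence the good cannot be robustly financed.

\section{Discussions}\label{s:disc}

\subsection{Examples}

\begin{example}[Known mean]\normalfont
Let the mean be $m\in(0,1)$. The scores are $h=\lambda(v-m)$ with $\lambda\ge0$, and $2p_h=\lambda v^2$. The objective in \eqref{e:kappa} is $\lambda m^2+(\lambda-\lambda^2)\Var_Fv$, and the variance ranges over $[0,m(1-m)]$. Hence
\[
\kappa=m,\quad\lambda=1\quad(m\le\tfrac12);\qquad\qquad \kappa=\frac12\sqrt{\frac m{1-m}},\quad\lambda=\frac1{2(1-m)}\quad(m\ge\tfrac12).
\]
If all means are at most $1/2$, then $S=\sum_iv_i-\sum_im_i$. With independent values and zero cost, the mechanism is a smoothed pivot mechanism whose threshold is the expected total value.
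\end{example}

\begin{example}[Known quantile]\normalfont
Suppose the principal knows only that $\Pr(v\ge x)=y$, where $x\in(0,1]$ and $y\in(0,1)$. The scores are $\lambda(\mathbf 1\{v\ge x\}-y)$, and the objective is $2\lambda xy-\lambda^2y(1-y)$. Hence $\kappa=x\sqrt{y/(1-y)}$. If all agents are of this kind, provision depends only on how many of them accept the price $x$.
\end{example}

\subsection{Learning from the reports}

One might suspect that Theorem \ref{t:ind} reflects a single unfavorable distribution, and that a mechanism which estimates the distribution would do better elsewhere. With a known mean, the bound in fact holds near every distribution.

\begin{proposition}\label{p:learn}
Let $C=0$, and let the values be i.i.d.\ with known mean $m\in(0,1)$. Let $F$ have mean $m$ and variance $\varsigma^2>0$, and put $k(F)=(m^2+\varsigma^2)/(2\varsigma)$.
\begin{itemize}
\item[(i)] Under $F$, the Score Mechanism with $h=v-m$ and $D=1$ has $\lim_N\E T/\sqrt N\to k(F)/\sqrt{2\pi}$ as $\eta\to0$ and then $K$ tends to the step at zero.
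\item[(ii)] Let $U$ be any weak neighborhood of $F$ among the distributions with mean $m$. No sequence of DSIC and EPIR mechanisms guarantees more than $(k(F)+o(1))\sqrt{N/(2\pi)}$ over $U$.
\end{itemize}
\end{proposition}

Suppose $F$ has a density bounded away from zero and an increasing virtual value $\varphi$. Then $\operatorname{Cov}(v,\varphi)=\E v^2/2$, so $k(F)=\operatorname{Corr}(v,\varphi)\,\operatorname{sd}(\varphi)$. A principal who knew $F$ would earn about $\operatorname{sd}(\varphi)\sqrt{N/(2\pi)}$. Knowing only the mean thus reduces revenue by the factor $\operatorname{Corr}(v,\varphi)$, and no use of the reports recovers the loss throughout a neighborhood of $F$.

\subsection{Unrestricted correlation}

Theorem \ref{t:main} also implies that $V_N:=V_N(\M_N)$ is bounded. Suppose instead that $V_N\to\infty$ along a subsequence, and take $D=N/V_N$ there. Then $1\le D=o(N)$, so $V_N\le V_N(\M_D)=O(\sqrt{V_N})$, a contradiction. Some restriction on correlation is therefore necessary for profit to grow with the population. Any bound $D=o(N)$ is sufficient at zero cost.

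\section{Concluding Remarks}\label{s:conc}

In a large population, the robust supply of a public good is governed by two numbers. The number $\sigma$ measures what is known about individuals, and $D$ measures how strongly they may move together. Our results are first-order asymptotics and do not give exact optima for a fixed $N$. They do not give the constant when $D$ is proportional to $N$, and they concern dominant-strategy mechanisms only. It would be interesting to know whether the threshold $\sigma/\sqrt D$ survives under Bayesian incentive constraints with unknown beliefs.

\appendix
\section{Appendix A}

In both appendices, error terms may depend on the fixed scores, certificates, $K$, $\nu$, $\varepsilon$ and $\eta$. They are uniform in $\theta\in[-\delta,\delta]$, in the mechanism, and in the joint distribution. By Lemma \ref{l:dual},
\begin{equation}\label{e:s}
\sigma^2\le s^2\le(1+\varepsilon/\alpha)\,\sigma^2,
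\end{equation}
so $s$ is of order $\sqrt N$. Write
\[
\tilde g_i=\frac{g_i}{1+\theta r_i},\qquad\tilde r_i=\frac{r_i}{1+\theta r_i},\qquad Y_i=\frac{\tilde g_i(v_i)}s .
\]
Under $G$ the $Y_i$ are independent, centered and $O(N^{-1/2})$, and $\sum_i\E Y_i^2=1+o(1)$. So $Y=\sum_iY_i$ converges in law to $\xi$, uniformly in $\theta$. Expectations in this appendix are under $G$.

\subsection{Feasibility}

Suppose that under $\mu$ every pair $(v_i,v_j)$ has density $1+\rho Y_iY_j$ with respect to $G_i\otimes G_j$, where
\begin{equation}\label{e:rho}
\rho\ge0\qquad\text{and}\qquad\rho\sum_i\E Y_i^2\le D-1 .
\end{equation}
Then the marginals of $\mu$ are $G_i\in\F_i$. For centered $f_i$, the Cauchy--Schwarz inequality gives
\[
\Var_\mu\Big(\sum_if_i\Big)\le\sum_i\E f_i^2+\rho\Big(\sum_i\E f_iY_i\Big)^2\le D\sum_i\E f_i^2 .
\]
Hence $\mu\in\M_D$.

Distribution (I) is well defined for large $N$, because $\beta\to0$ and $\nu$ has compact support. Since $\nu$ has mean zero and variance one, its pair marginals have the above form with $\rho=(1-\eta)^2D$. As $D\to\infty$, condition \eqref{e:rho} holds for large $N$.

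For distribution (II) take $\rho=(1-\eta)(D_\infty-1)$. This satisfies \eqref{e:rho} for large $N$, both when $D_\infty=1$ and when $D_\infty>1$. It remains to choose $e$ so that the pair marginals have exactly the required form.

\subsection{The correction in distribution (II)}

Partition each agent's values into the level sets of $(g_i,r_i)$, and discard null cells. Each remaining cell has $G_i$-probability at least some fixed $\epsilon_0>0$. We work with functions of the cells, that is, on a product of finite probability spaces.

Every such function has an orthogonal Hoeffding decomposition $f=\sum_{I\subset\{1,\dots,N\}}f_I$, where $f_I$ depends only on the coordinates in $I$ and is centered in each of them. Let $f_{\le2}$ be the sum of the terms with $|I|\le2$. The total mass and the pair marginals of $fG$ depend only on $f_{\le2}$.

Let $u=w(Y)$. The function $w$ is smooth with compact support. Expand it in $Y_i$ to first order, and in $Y_i+Y_j$ to second order, and integrate out the other coordinates. This gives, in the supremum norm,
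\[
u_\emptyset=\E w(Y),\qquad u_{\{i\}}=Y_i\,\E w'(Y)+O(N^{-1}),\qquad u_{\{i,j\}}=Y_iY_j\,\E w''(Y)+O(N^{-3/2}).
\]
By the central limit theorem and integration by parts, the three expectations converge to
\[
\int w\gamma=1,\qquad\int zw\gamma=0,\qquad\int(z^2-1)w\gamma=D_\infty-1 .
\]
Summing the squared norms of the components, we find that
\[
\Delta=1+\rho\sum_{i<j}Y_iY_j-\big(\eta+(1-\eta)u\big)_{\le2}
\]
satisfies $\|\Delta\|_2=o(1)$.

The general hypercontractivity theorem \citep[Chapter 10]{odonnell2014} implies the following. On a product of finite probability spaces whose atoms have probability at least $\epsilon_0$, every $f$ with $f=f_{\le2}$ satisfies $\|f\|_4\le3\epsilon_0^{-1/2}\|f\|_2$. H\"older's inequality gives $\|f\|_2\le\|f\|_1^{1/3}\|f\|_4^{2/3}$, and so $\|f\|_2\le9\epsilon_0^{-1}\|f\|_1$.

The functional $f\mapsto\E[\Delta f]$ on these functions therefore has norm $o(1)$ with respect to $\|\cdot\|_1$. By the Hahn--Banach theorem it is represented by a function $e$ with $\|e\|_\infty=o(1)$, and then $e_{\le2}=\Delta$. For large $N$ the function $\eta+(1-\eta)w(Y)+e$ is positive. Its part of degree at most two is $1+\rho\sum_{i<j}Y_iY_j$. It is therefore the density of a member of $\M_D$.

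\section{Appendix B}

\subsection{Proof of Lemma \ref{l:dual}}

Let $(F,g,r)$ be a certificate and $h$ a score. By (b), $\int hr\,dF=0$. By (c),
\[
\int(2p_h-h^2)\,dF\le\int(2hg-h^2)\,dF\le\int g^2\,dF .
\]
So $\kappa^2\le\int g^2\,dF$. We now construct certificates for which this is nearly an equality.

\medskip\noindent\emph{Known moments.} Let $\Psi$ be the span of the functions $\psi_\ell-m_\ell$. Let $\kappa_*^2\le\kappa^2$ be the supremum in \eqref{e:kappa} over nondecreasing $h\in\Psi$. We use Richter's theorem \citep{richter1957}: given a probability measure and finitely many integrable functions, some finitely supported probability measure gives them the same integrals. With our assumption on atoms and the convexity of $\F$, it shows that every finite set is contained in the support of a finitely supported member of $\F$.

Fix such a support $X_0\ni0$, large enough that no nonzero element of $\Psi$ vanishes on it. Call a finite set $X\supset X_0$ a \emph{grid} if it is the support of a member of $\F$. For a grid $X=\{0=x_0<\dots<x_n\}$, let $\F_X$ consist of the members of $\F$ carried by $X$, and let $H_X$ consist of the $h\in\Psi$ that are nondecreasing on $X$. Put
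\[
p^X_h(x_j)=x_jh(x_j)-\sum_{l<j}(x_{l+1}-x_l)h(x_l),\qquad J_X(h,F)=\int(2p^X_h-h^2)\,dF .
\]
The sum is a left Riemann sum. So refining the grid lowers $p^X_h$ as long as $h$ is nondecreasing on the finer grid. If $h$ is nondecreasing on $[0,1]$, then $p_h^X$ decreases to $p_h$. If $F$ has support $X$, then $J_X(\cdot,F)$ is a linear form minus a positive definite quadratic form on $\Psi$. In particular $\kappa_*$ is finite.

\emph{Step 1: choosing a grid.} The sets
\[
B_X=\{h\in H_X: J_X(h,F)\ge\kappa_*^2+\varepsilon\text{ for all }F\in\F_X\}
\]
are compact and shrink as $X$ grows. If none were empty, some $h$ would belong to all of them. This $h$ would be nondecreasing on $[0,1]$, and it would satisfy $\int(2p_h-h^2)\,dF\ge\kappa_*^2+\varepsilon$ for every finitely supported $F\in\F$. By Richter's theorem the inequality would extend to all $F\in\F$, contradicting the definition of $\kappa_*$. So some $B_X$ is empty.

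\emph{Step 2: choosing a distribution.} The set $\F_X$ is compact and convex, and $J_X$ is continuous, concave in $h$ and linear in $F$. By the minimax theorem \citep{sion1958}, some $F\in\F_X$ has $\sup_{H_X}J_X(\cdot,F)\le\kappa_*^2+\varepsilon$. This supremum is convex in $F$, and it is finite at distributions with support $X$. Mixing in a little of one of these, we obtain an $F$ with support exactly $X$ for which it is at most $\kappa_*^2+2\varepsilon$.

\emph{Step 3: choosing $g$ and $r$.} Let $g$ maximize $J_X(\cdot,F)$ over the polyhedral cone $H_X$. Optimality under rescaling gives $J_X(g,F)=\int g^2\,dF$. The Kuhn--Tucker conditions give multipliers $\lambda_l\ge0$ such that the linear functional
\[
h\longmapsto\int p^X_h\,dF-\int gh\,dF+\sum_{l=1}^n\lambda_l\big(h(x_l)-h(x_{l-1})\big)
\]
on $\mathbb R^X$ vanishes on $\Psi$. It also vanishes on constants, because $\int g\,dF=0$. Write it as $h\mapsto\int hr\,dF$, and set $g=r=0$ off $X$. Then (a) and (b) hold. For nondecreasing $h$ we have $\int h(g+r)\,dF\ge\int p^X_h\,dF\ge\int p_h\,dF$, which is (c).

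Thus $\kappa_*^2\le\kappa^2\le\int g^2\,dF\le\kappa_*^2+2\varepsilon$, which proves the claims for known moments.

\medskip\noindent\emph{Known marginal.} Let the density be at least $f_0>0$. The revenue curve $R_0(y)=yF^{-1}(1-y)$ is continuous and lies between $0$ and $\min\{y,(1-y)/f_0\}$. Its least concave majorant $R$ is therefore Lipschitz, with $R(0)=R(1)=0$. The ironed virtual value $\bar\varphi=R'(1-F)$ is a score.

Let $\tilde R$ be Lipschitz with $\tilde R(0)=\tilde R(1)=0$, and let $h$ be bounded and nondecreasing. Fubini's theorem gives
\[
\int p_h\,dF=\int R_0(1-F)\,dh,\qquad\int h\,\tilde R'(1-F)\,dF=\int\tilde R(1-F)\,dh .
\]
The measure $d\bar\varphi$ is carried by the set where $R(1-F)=R_0(1-F)$. Hence $\int p_{\bar\varphi}\,dF=\int\bar\varphi^2\,dF$, and so $\kappa^2\ge\int\bar\varphi^2\,dF$.

Now let $\tilde R$ be the minimum of finitely many supporting lines of $R$, including the tangents at $0$ and $1$. Then $g=\tilde R'(1-F)$ and $r=0$ form a certificate. As the points of support become dense, $\tilde R'\to R'$ boundedly and almost everywhere. So $\int g^2\,dF\to\int\bar\varphi^2\,dF$. \qed

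\subsection{Proof of Lemma \ref{l:game}}

(i) On $[a,b]$ the function $K_c''-cK_c'$ is affine with negative slope. So $K_c'-cK_c$ agrees there with a concave quadratic $Q$. We have $Q(a)=0$ and $Q(b)=-c$. Since $K_c'$ is strictly concave on $[a,b]$ and vanishes at both ends, $Q'(a)>0>Q'(b)$. Therefore $Q\le0$ to the left of $a$ and $Q\le-c$ to the right of $b$. This means that $Q\le K_c'-cK_c$ everywhere, and so
\[
\E[K_c'(Z)-cK_c(Z)]\ge\E Q(Z)\ge\int Q\nu_c=\int_a^b(K_c\nu_c)'=\nu_c(b).
\]

(ii) Let $\tilde\nu$ be a centered density proportional to $e^{-cz}$ on an interval $[\tilde a,\tilde b]$ slightly shorter than $[a,b]$. Its variance is slightly below one. Convolve it with a smooth, compactly supported, centered density that supplies the missing variance, and call the result $\nu$. In the sense of distributions, $-\tilde\nu'-c\tilde\nu$ consists of a mass $\tilde\nu(\tilde b)$ at $\tilde b$ and a negative mass at $\tilde a$. Hence $\int(-\nu'-c\nu)_+\le\tilde\nu(\tilde b)$, which is arbitrarily close to $\nu_c(b)$. \qed

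\subsection{The profit of the Score Mechanism}

Put $A=\sum_ip_{h_i}(v_i)$. Given $\mu\in\M_D$, write $\bar A=\E_\mu A$, $\bar W=\E_\mu W$ and $\bar Z=S/\sqrt{D\bar W}$. Since the $h_i$ are scores, \eqref{e:D} gives $\E_\mu\bar Z=0$ and $\E_\mu\bar Z^2\le1$.

\begin{lemma}\label{l:score}
Let $D=o(N)$. For any fixed scores, the Score Mechanism is DSIC and EPIR for large $N$, and
\[
\E_\mu T=\frac{\bar A}{\sqrt{D\bar W}}\,\E_\mu K'(\bar Z)+o\big(\sqrt{N/D}\big),\qquad\E_\mu q=\E_\mu K(\bar Z)+o(1).
\]
If the scores are $\varepsilon$-optimal, then $\bar A/\sqrt{\bar W}\ge\big(1-(\varepsilon+\eta)/\alpha\big)\sigma$.
\end{lemma}

\begin{proof}
Let $M$ bound the scores, and regard $Z$ as a function of $y=(h_i(v_i))_i\in[-M,M]^N$. Then
\[
\partial_iZ=\frac{1-Sy_i/W}{\sqrt{DW}} .
\]
Wherever $K'(Z)\ne0$ we have $|S|=O(\sqrt{DW})$. Since $W\ge\eta N$, it follows that $Sy_i/W=O(\sqrt{D/N})=o(1)$ there. So $q$ is nondecreasing in each $y_i$ for large $N$, and Proposition \ref{p:rev} applies.

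Everywhere we have $|S|\le\sqrt{NW}$, so $\partial_iZ=O(N^{-1/2})$. A change in one report therefore changes $K'(Z)$ by $o(1)$, and it changes $W$ by $O(1)$. Consequently, for $x\le v_i$,
\[
q(v)-q(x,v_{-i})=\big(h_i(v_i)-h_i(x)\big)\,\frac{K'(Z)+o(1)}{\sqrt{DW}} .
\]
Integrating over $x$ and summing over $i$ gives $T=AK'(Z)/\sqrt{DW}+o(\sqrt{N/D})$.

By \eqref{e:D}, the bounded variables $A/N$ and $W/N$ have variance $O(D/N)=o(1)$. As $\bar Z$ is bounded in $L^2$, we get $Z-\bar Z\to0$ in probability. Both formulas follow, because $K$ and $K'$ are bounded and uniformly continuous. Finally,
\[
\bar A^2/\bar W\ge2\bar A-\bar W\ge\sigma^2-(\varepsilon+\eta)N\ge\big(1-(\varepsilon+\eta)/\alpha\big)\sigma^2 .\qedhere
\]
\end{proof}

\subsection{A bound for all mechanisms}

Let $G_i'$ be a distribution whose density with respect to $F_i$ is at most $1+\zeta$. Since $t_i\ge0$, property (c) applied to $h=q(\cdot,v_{-i})$ gives, for every $v_{-i}$,
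\begin{equation}\label{e:key}
\int t_i\,dG_i'\le(1+\zeta)\int q\,(g_i+r_i)\,dF_i .
\end{equation}
In the next lemma expectations are under $G$, and $\langle\cdot\rangle$ denotes the average over $\theta\in[-\delta,\delta]$.

\begin{lemma}\label{l:upper}
Let $D$ be bounded, $C=O(\sqrt N)$, and let the certificates be fixed, with $s$ of order $\sqrt N$. Let $w\ge0$ be either identically one or smooth with compact support. Then every DSIC and EPIR mechanism has $\E T=O(\sqrt N)$ and
\[
\big\langle\E[w(Y)(T-Cq)]\big\rangle\le\int\big(-s\,(w\gamma)'-Cw\gamma\big)_+\,dz+o(\sqrt N).
\]
\end{lemma}

\begin{proof}
Apply \eqref{e:key} with $G_i'=G_i$. Its last integral equals $\int q(\tilde g_i+\tilde r_i)\,dG_i$. The variables $\tilde g_i+\tilde r_i$ are independent, centered and bounded, so
\[
\E T\le(1+o(1))\Big\|\sum_i(\tilde g_i+\tilde r_i)\Big\|_2=O(\sqrt N).
\]

The weight $w(Y-Y_i)$ does not depend on $v_i$, and it differs from $w(Y)$ by $O(N^{-1/2})$. Using \eqref{e:key} again, together with the bound on $\E T$, we get
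\[
\E[w(Y)T]\le(1+o(1))B+O(1),\qquad B=\E\Big[q\sum_iw(Y-Y_i)(\tilde g_i+\tilde r_i)\Big].
\]
Substitute $w(Y-Y_i)=w(Y)-w'(Y)Y_i+O(1/N)$. This gives $B=B_1+B_2+O(1)$, where
\[
B_1=s\,\E\Big[q\Big(Yw(Y)-w'(Y)\sum_iY_i^2\Big)\Big],\qquad
B_2=\E\Big[q\Big(w(Y)\sum_i\tilde r_i-w'(Y)\sum_iY_i\tilde r_i\Big)\Big].
\]
Both terms are $O(\sqrt N)$, so the factor $1+o(1)$ contributes only $o(\sqrt N)$.

The logarithmic derivative of $G$ in $\theta$ is $\sum_i\tilde r_i$, and $\partial_\theta Y_i=-Y_i\tilde r_i$. Hence $B_2=\frac{d}{d\theta}\E[qw(Y)]$, and
\[
\langle B_2\rangle\le\frac{\|w\|_\infty}{2\delta}=o(\sqrt N).
\]
Next, $\sum_iY_i^2\to1$ in $L^1$ and $0\le q\le1$, so
\[
B_1-C\,\E[qw(Y)]\le\E\big(sYw(Y)-sw'(Y)-Cw(Y)\big)_++o(\sqrt N).
\]
The function under this expectation is $s$ times a function of $Y$ whose Lipschitz constant is bounded in $N$. By the central limit theorem and the $L^2$ bound on $Y$, we may replace $Y$ by $\xi$ at a cost of $o(\sqrt N)$. The identity $(zw-w')\gamma=-(w\gamma)'$ completes the proof.
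\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Passing to subsequences, assume that $C\sqrt D/\sigma\to c\in[0,\infty]$ and $D\to D_\infty\in[1,\infty]$. The maxmin profit is nonnegative and nonincreasing in $C$, and $\Lambda(c)\to0$ as $c\uparrow1$. So it suffices to treat $c<1$.

\medskip\noindent(i) \emph{The Score Mechanism guarantees the stated profit.} By Lemmas \ref{l:score} and \ref{l:game}(i), for every $\mu\in\M_D$,
\[
\frac{\sqrt D}{\sigma}\,\E_\mu[T-Cq]\ge\Lambda(c)-\frac{\varepsilon+\eta}{\alpha}\|K_c'\|_\infty-o(1).
\]

\noindent(ii) \emph{No mechanism guarantees more.} Fix a mechanism. For large $N$ and every $\theta\in[-\delta,\delta]$, the worst-case distribution $\mu_\theta$ belongs to $\M_D$ by Appendix A. We show that for some $\theta$,
\begin{equation}\label{e:goal}
\E_{\mu_\theta}[T-Cq]\le\int\Big(-\frac s{\sqrt D}\,\nu'-C\nu\Big)_+dz+\big(O(\eta)+o(1)\big)\sqrt{N/D},
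\end{equation}
where the constant in $O(\eta)$ does not depend on $\eta\in(0,1/2)$.

Suppose first that $D_\infty=\infty$. Let $Q(\theta,z)\in[0,1]$ be the expectation of $q$ under the product of the distributions $(1+\theta r_i+\beta zg_i)F_i$. It is a polynomial in $(\theta,z)$. Integrate \eqref{e:key} over $v_{-i}$ and sum over $i$. By the product rule, revenue under this product distribution is at most
\[
(1+o(1))\big(\partial_\theta Q+\beta^{-1}\partial_zQ\big).
\]
Average over $\theta$, and integrate against $\nu$. The first term contributes at most $1/(2\delta)=o(\sqrt{N/D})$. Integration by parts turns the second into $-\beta^{-1}\int\nu'\langle Q\rangle\,dz$, which is $O(\sqrt{N/D})$. Hence
\[
\big\langle\E_{\mu_\theta}[T-Cq]\big\rangle\le\int\big(-\beta^{-1}\nu'-C\nu\big)\langle Q\rangle\,dz+o\big(\sqrt{N/D}\big).
\]
Since $0\le\langle Q\rangle\le1$ and $\beta^{-1}=s/((1-\eta)\sqrt D)$, this gives \eqref{e:goal}.

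Suppose now that $D_\infty<\infty$. We have $T\ge0$, $\E_GT=O(\sqrt N)$, $C=O(\sqrt N)$ and $\|e\|_\infty=o(1)$. Therefore
\[
\E_{\mu_\theta}[T-Cq]\le(1-\eta)\,\E_G[w(Y)(T-Cq)]+\big(O(\eta)+o(1)\big)\sqrt N .
\]
Lemma \ref{l:upper} bounds the average of the right side over $\theta$. Since $(w\gamma)(z)=\nu(z/\sqrt{D_\infty})/\sqrt{D_\infty}$, a change of variables gives \eqref{e:goal}.

Letting $\eta\to0$ in \eqref{e:goal} and using \eqref{e:s}, we obtain
\[
\limsup\frac{\sqrt D}{\sigma}\,V_N(\M_D)\le\int(-\nu'-c\nu)_+\,dz+\frac\varepsilon\alpha\int|\nu'|\,dz .
\]
Let $\varepsilon\to0$, and then apply Lemma \ref{l:game}(ii). \qed

\subsection{Proof of Corollary \ref{c:thr}}

Let $c<1$. The Score Mechanism is profitable by Theorem \ref{t:main}. Since $a<0$, Lemma \ref{l:score} and Cantelli's inequality give
\[
\E_\mu q\ge K_c(a/2)\,\frac{a^2}{4+a^2}-o(1).
\]

Let $c>1$, and apply Theorem \ref{t:main} with the cost $C'=\sigma/\sqrt D$. For any mechanism it yields $\mu\in\M_D$ with $\E_\mu[T-C'q]\le o(C')$. If the mechanism breaks even at cost $C$, then $(C-C')\,\E_\mu q\le o(C')$. So $\E_\mu q\to0$. \qed

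\subsection{Proof of Theorem \ref{t:ind}}

By subsequences and monotonicity in $C$, we may assume that $C/\sigma\to c<\infty$.

\medskip\noindent(i) \emph{The Score Mechanism guarantees the stated profit.} For every admissible $K$, integration by parts gives
\[
\E[K'(\xi)-cK(\xi)]=\E[(\xi-c)K(\xi)].
\]
This approaches $\E(\xi-c)_+$ as $K$ approaches the step at $c$. Choose such a $K$ with $K'(0)>0$, and take $\varepsilon\le\alpha/2$.

Consider any sequence of product distributions in $\M_{\rm ind}$. Along a subsequence, $1-\eta N/\bar W\to\tau^2\in[0,1]$, and $\bar Z$ converges in law to $\tau\xi$. We may also assume that one of the following two cases holds for all $N$.

If $\bar W\ge\sqrt\eta\,N$, then $\tau^2\ge1-\sqrt\eta$. By Lemma \ref{l:score}, profit divided by $\sigma$ is in the limit at least $\E[K'(\xi)-cK(\xi)]$, less an error that vanishes with $\varepsilon$ and $\eta$.

If $\bar W<\sqrt\eta\,N$, we use $2\bar A\ge\sigma^2-\varepsilon N\ge\alpha N/2$. It gives $\bar A/\sqrt{\bar W}\ge\alpha\sqrt N/(4\eta^{1/4})$. Moreover $\min_{0\le\tau\le1}\E K'(\tau\xi)>0$, because $K'(0)>0$. So profit divided by $\sigma$ exceeds any given constant once $\eta$ is small.

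\medskip\noindent(ii) \emph{No mechanism guarantees more.} Lemma \ref{l:upper} with $w\equiv1$ bounds the profit under some $G\in\M_{\rm ind}$ by $\E(s\xi-C)_++o(\sqrt N)$. Use \eqref{e:s} and let $\varepsilon\to0$. If the sets $\F_i$ coincide, then $G$ is i.i.d. \qed

\subsection{Proof of Proposition \ref{p:learn}}

(i) Here $\bar A=N(m^2+\varsigma^2)/2$ and $\bar W=N(\varsigma^2+\eta)$. By Lemma \ref{l:score},
\[
\frac{\E T}{\sqrt N}\longrightarrow\frac{m^2+\varsigma^2}{2\sqrt{\varsigma^2+\eta}}\ \E K'(\tau\xi),\qquad\tau^2=\frac{\varsigma^2}{\varsigma^2+\eta}.
\]
As $\eta\to0$ and then $K$ tends to the step at zero, the last expectation tends to $\gamma(0)=1/\sqrt{2\pi}$.

(ii) Approximate $F$ weakly by a distribution $F'$ in the interior of $U$ whose support is a fine finite grid $X$ containing $0$ and $1$. Step 3 in the proof of Lemma \ref{l:dual} applies to $F'$. With $h(v)=v-m$, it gives a certificate $(F',g,r)$ such that
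\[
\int g^2\,dF'=\max_{\lambda\ge0}J_X(\lambda h,F')=\frac{\big(\int p^X_h\,dF'\big)^2}{\Var_{F'}v}.
\]
As the mesh tends to zero, $p_h^X(v)\to v^2/2$ uniformly, so this quantity is arbitrarily close to $k(F)^2$. For large $N$, all the distributions $(1+\theta r)F'$ with $|\theta|\le N^{-1/4}$ lie in $U$. Lemma \ref{l:upper} with $w\equiv1$ and $C=0$ bounds revenue under one of them by $s/\sqrt{2\pi}+o(\sqrt N)$, where $s^2=N\int g^2\,dF'$. \qed

\end{document}
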